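# A one-Stokes proof of the vanishing of Kontsevich's wheels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shoikhet proved that the Kontsevich integrals of the even wheels with inward spokes vanish. We prove this by applying Stokes' theorem once, to an explicit form attached to a wheel with two hubs. Only two boundary faces contribute, and for an even wheel each contributes the same multiple of the wheel integral. The proof uses no formality theorem, star product, trace or Lie algebra.

## 1. The theorem

Let $H$ be the upper half-plane. Kontsevich's harmonic angle function [K, §2] is

$$
\phi(p,q)=\arg\frac{q-p}{q-\bar p}=\arg\big((p-q)(p-\bar q)\big)\in\mathbb R/2\pi\mathbb Z .
$$

Fix $n\ge2$ and read the indices $j=1,\dots,n$ modulo $n$. The wheel has a hub, $n$ rim vertices, and two edges leaving each rim vertex $j$: one to the hub and one to $j+1$. Place the hub at $i$. Let $X_n$ be the space of $n$ distinct labelled points of $H\setminus\{i\}$, with its complex orientation. The wheel integral is

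$$
J_n=\int_{X_n}\Theta,\qquad
\Theta(z)=\bigwedge_{j=1}^n d\phi(z_j,i)\wedge d\phi(z_j,z_{j+1}).
$$

The number $W_n$ of [S] is $J_n$ times a nonzero normalizing constant.

**Theorem (Shoikhet).** *$J_n=0$ for every $n\ge 2$. In particular, $W_{2k}=0$ for all $k\ge1$.*

The odd case is Kontsevich's symmetry argument. The reflection $z\mapsto-\bar z$ changes the sign of each of the $2n$ angles, so it preserves $\Theta$, while it multiplies the orientation by $(-1)^n$. The content of the theorem is the even case.

### Previous work

Cattaneo and Felder conjectured the theorem and checked $n=2$, as reported in [S]. Shoikhet's proof uses four ingredients:

1. Kontsevich's formality theorem.
2. Its compatibility with cup products [K, §8].
3. The Felder–Shoikhet theorem on quantization with traces [FS].
4. An induction using compactly supported invariant functions on $\mathfrak{su}_N^*$ for large $N$.

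I know of no independent proof for general $n$. Later work on wheels, such as [V] and [W], quotes Shoikhet's result. Rossi [R] proved the analogue for the logarithmic propagator, using holomorphic dependence on the second argument, which the harmonic angle does not have. The algorithm of Banks, Panzer and Pym [BPP] evaluates one graph at a time.

### What is new

The contribution is a direct proof of the identity

$$
\big(1+(-1)^n\big)J_n=0, \tag{1}
$$

which is Stokes' theorem for the form $\Psi$ defined in (2) below. None of ingredients 1–4 is needed. The only quoted input is the standard compactification of configuration space, on which ingredients 1 and 2 themselves rest.

Two ideas are borrowed. Letting two distinguished interior points move comes from Kontsevich's cup-product argument [K, §8]. The Möbius invariance of differences of harmonic angles is exploited in [FS] and [S2].

## 2. The compactification

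We recall the standard facts from [K, §§5, 6.2, 6.4]. For a finite set $V$, let $C_V$ be the space of configurations $(z_r)_{r\in V}$ of distinct points of $H$, modulo real translations and positive dilations. It is the interior of a compact manifold with corners $\overline C_V$ of dimension $2|V|-2$. The closed forms

$$
\omega_{rs}=d\phi(z_r,z_s)
$$

extend smoothly to $\overline C_V$. In particular, $J_n$ converges absolutely.

There are two kinds of codimension-one faces. Each is reached as $\varepsilon\downarrow0$, with the points outside a subset $S\subseteq V$ held fixed.

- **Interior faces $I_S$**, for $|S|\ge2$. Here $z_r=c+\varepsilon w_r$ for $r\in S$, with $c\in H$ and $w_r\in\mathbb C$.
- **Real faces $R_S$**, for $\varnothing\ne S\ne V$. Here $z_r=x+\varepsilon w_r$ for $r\in S$, with $x\in\mathbb R$ and $w_r\in H$.

A point of the face records the collapsed configuration and the cluster $(w_r)$. The cluster is taken modulo positive dilations and translations (complex for $I_S$, real for $R_S$).

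Substitution in the formula for $\phi$ gives three rules on these faces.

- **(A)** If $r\notin S$ and $s\in S$, then $\omega_{rs}$ is independent of the choice of $s\in S$.
- **(B)** If $r\in S$ and $s\notin S$, then $\omega_{rs}$ is independent of the choice of $r\in S$. On $R_S$ it is zero.
- **(C)** If $r,s\in S$, then $\omega_{rs}=d\arg(w_r-w_s)$ on $I_S$, and $\omega_{rs}=d\phi(w_r,w_s)$ on $R_S$.

## 3. Proof of the theorem

Take two hubs $a,b$ and put $V=\{a,b,1,\dots,n\}$. Define

$$
\tau_j=(\omega_{ja}-\omega_{jb})\wedge(\omega_{j,j+1}-\omega_{jb}),\qquad
\Omega=\bigwedge_{j=1}^n\tau_j,\qquad
\Psi=\omega_{ab}\wedge\Omega. \tag{2}
$$

The form $\tau_j$ vanishes whenever two of $\omega_{ja},\ \omega_{jb},\ \omega_{j,j+1}$ coincide. It changes sign when $a$ and $b$ are exchanged.

The form $\Psi$ is closed of degree $2n+1=\dim\overline C_V-1$. By Stokes' theorem,

$$
\int_{\partial\overline C_V}\Psi=0. \tag{3}
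$$

### Step 1. The form $\Psi$ is zero on all but at most five faces

We have $\Omega=0$ in each of the following cases.

- *$S$ contains no hub.* On $R_S$, rule (B) gives $\omega_{ja}=\omega_{jb}=0$ for $j\in S$. On $I_S$, it shows that two vertices $j,k\in S$ supply the same factor $\omega_{ja}-\omega_{jb}=\omega_{ka}-\omega_{kb}$.
- *$S$ contains both hubs, and $S\neq V$.* Choose $j\notin S$. Rule (A) gives $\omega_{ja}=\omega_{jb}$.
- *$S$ contains exactly one hub $h$, and some but not all of the rim.* Since the rim is a cycle, there is $j\notin S$ with $j+1\in S$. Rule (A) gives $\omega_{j,j+1}=\omega_{jh}$.

The remaining sets are $\{a\}$, $\{b\}$, $V\setminus\{a\}$, $V\setminus\{b\}$ and $V$. On $R_{\{a\}}$ and $R_{V\setminus\{b\}}$ we have $\omega_{ab}=0$ by (B). This leaves

$$
I_{V\setminus\{a\}},\quad I_{V\setminus\{b\}},\quad I_V,\qquad R_{\{b\}},\quad R_{V\setminus\{a\}}.
$$

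### Step 2. The three interior faces contribute zero

Each of these clusters has at least three points, so a reader who knows Kontsevich's planar vanishing lemma [K, §6.6] may skip this step. We give a direct proof.

On $I_{V\setminus\{a\}}$, all the forms $\omega_{ja}$ are equal. Subtract the first factor of $\tau_1$ from the first factor of every other $\tau_j$; this does not change $\Omega$. It shows that $\Omega$ contains the product of the $2n-1$ one-forms

$$
d\arg\frac{w_1-w_b}{w_j-w_b}\quad(2\le j\le n),\qquad
d\arg\frac{w_j-w_{j+1}}{w_j-w_b}\quad(1\le j\le n).
$$

These angles depend only on the $n-1$ complex ratios $(w_j-w_b)/(w_1-w_b)$, that is, on $2n-2$ real variables. Hence $\Omega=0$. Exchanging the hubs gives $\Omega=0$ on $I_{V\setminus\{b\}}$ as well.

On $I_V$, take as coordinates $\arg(w_a-w_b)$, whose differential is $\omega_{ab}$, and the distinct numbers

$$
u_j=\frac{w_j-w_a}{w_j-w_b}\in\mathbb C\setminus\{0,1\}.
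$$

Since $\dfrac{w_j-w_{j+1}}{w_j-w_b}=\dfrac{u_{j+1}-u_j}{u_{j+1}-1}$, we have

$$
\tau_j=d\arg u_j\wedge\big(d\arg(u_{j+1}-u_j)-d\arg(u_{j+1}-1)\big).
$$

After expanding and reordering, $\Omega$ is a signed sum of the forms

$$
\bigwedge_{j=1}^n d\arg u_j\wedge d\arg(u_j-c_j),\qquad c_j\in\{1,u_{j-1}\}. \tag{4}
$$

If every $c_j$ is $u_{j-1}$, all $2n$ angles in (4) are invariant under a common positive dilation of the $u_j$. This top-degree form is therefore zero.

Otherwise, relabel cyclically so that $c_1=1$. The Jacobian of the angles is then block triangular, so we may treat $c_j$ as a constant in the $j$-th pair of factors. For constant $c\ne0$, the substitution $u=c(\xi+i\eta)$ gives

$$
d\arg u\wedge d\arg(u-c)=
\frac{\eta\,d\xi\wedge d\eta}{(\xi^2+\eta^2)\big((\xi-1)^2+\eta^2\big)}.
$$

This density is absolutely integrable, independent of $c$, and odd in $\eta$. Integrating absolute values in the order $u_n,\dots,u_1$ shows that (4) is absolutely integrable. Its integral over $u_n$ is zero, so by Fubini $\int_{I_V}\Psi=0$.

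### Step 3. The two real faces give the wheel

Normalize $z_a=i$ and write $z_b=x+i\varepsilon$. Orient $C_V$ by the complex coordinates $(z_b,z_1,\dots,z_n)$.

- The face $R_{\{b\}}$ is $\varepsilon=0$ in the coordinates $(x,\varepsilon,z_1,\dots,z_n)$.
- The face $R_{V\setminus\{a\}}$ is $\varepsilon=0$ in the coordinates $(x,\varepsilon,w_1,\dots,w_n)$, where $z_j=x+\varepsilon w_j$ and $w_b=i$.

For $\varepsilon>0$, the change between these coordinates has positive Jacobian $\varepsilon^{2n}$. Thus both faces are copies of $\mathbb R\times X_n$ **with the same boundary orientation**, namely $dx$ followed by the complex orientation. On both,

$$
\omega_{ab}=2\,d\arg(i-x),\qquad \int_{\mathbb R}\omega_{ab}=2\pi .
$$

On $R_{V\setminus\{a\}}$, rule (B) gives $\omega_{ja}=0$. By (C),

$$
\tau_j=-\,d\phi(w_j,i)\wedge d\phi(w_j,w_{j+1}).
$$

Hence $\Omega=(-1)^n\Theta(w)$, and this face contributes $2\pi(-1)^nJ_n$.

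On $R_{\{b\}}$, use the automorphism

$$
g_x(z)=\frac{xz+1}{x-z}
$$

of $H$, which fixes $i$ and sends $x$ to $\infty$. It has real coefficients and satisfies

$$
g_x(p)-g_x(q)=\frac{(1+x^2)(p-q)}{(x-p)(x-q)}.
$$

Multiplying this by the same identity for $\bar q$ and taking arguments gives

$$
\phi(g_xp,g_xq)=\phi(p,q)-\phi(p,x).
$$

Put $\zeta_j=g_x(z_j)$. Then

$$
\tau_j=d\phi(\zeta_j,i)\wedge d\phi(\zeta_j,\zeta_{j+1}),
$$

so $\Omega=\Theta(\zeta)$. The map $(x,z)\mapsto(x,\zeta)$ is an orientation-preserving diffeomorphism of $\mathbb R\times X_n$. This face therefore contributes $2\pi J_n$.

Equation (3) now reads

$$
2\pi J_n+2\pi(-1)^nJ_n=0,
$$

which is (1). Hence $J_n=0$ for even $n$. The odd case was settled in §1. ∎

## 4. The Lie-algebraic form

The other formulation in [S] follows exactly as it does there. Let $\mathfrak g$ be a finite-dimensional Lie algebra and let $*$ be the Kontsevich star product on $S(\mathfrak g)$. Let $\mathrm{Tr}_{2k}$ be the constant-coefficient differential operator on $S(\mathfrak g)$ defined by the polynomial $y\mapsto\operatorname{tr}\big((\operatorname{ad}y)^{2k}\big)$. Kontsevich [K, §8.3] proved that

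$$
\varphi_W=\exp\Big(\sum_{k\ge1}W_{2k}\,\mathrm{Tr}_{2k}\Big)
$$

satisfies $\varphi_W(fg)=\varphi_W(f)*\varphi_W(g)$ for invariant $f$ and $g$. By the theorem, $\varphi_W$ is the identity. Therefore

$$
f*g=fg\qquad\text{for all }f,g\in S(\mathfrak g)^{\mathfrak g}.
$$

Kontsevich's result is used only for this restatement, and plays no part in §3.
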